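\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hm}{H_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A tangent-line proof of the stability\\ of entropic Brenier maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divol, Niles-Weed, and Pooladian proved that the entropic Brenier map is Lipschitz in its target measure, with a constant of optimal order in the regularization parameter. We give a one-page proof of their theorem, with the same hypotheses and the same constant. It integrates a single scalar inequality, valid for every convex function, and makes no use of relative entropy or transport inequalities. The method also gives the exact leading coefficient of the Lipschitz constant for bounded measures. As an application, we extend the theorem to other convex regularizers for compactly supported measures.
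\end{abstract}

\section{Introduction}

Fix a probability measure $\rho$ on $\R^d$ with a density and finite second moment. For each target $\mu$ with finite second moment, the problem
\[
\min_{T:\,T_\sharp\rho=\mu}\int\|x-T(x)\|^2\dd\rho(x)
\]
has a unique solution $T_0^\mu$, the \emph{Brenier map} \citep{Bre91}, and its value is the squared Wasserstein distance $W_2^2(\rho,\mu)$. How far does this map move when $\mu$ is replaced by a nearby measure $\nu$?

\citet{Gig11} showed that $\|T_0^\mu-T_0^\nu\|_{L^2(\rho)}$ need not be of order $W_2(\mu,\nu)$. For a uniform source on a convex body and targets in a fixed compact set, recent preprints identify the optimal H\"older exponent as $1/3$ when $d\geq2$ \citep{Ope26,LM26}. Regularity restores a linear bound: if $T_0^\nu$ is $\Lambda$-Lipschitz with a $1/\lambda$-Lipschitz inverse, the two maps are within $\sqrt{\Lambda/\lambda}\,W_2(\mu,\nu)$ of each other \citep{MBNW24}.

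This paper concerns the \emph{entropic Brenier map} $T_\eps^\mu$, the conditional mean of the optimal coupling under an entropic penalty of strength $\eps>0$. It can be computed by Sinkhorn's algorithm \citep{Cut13} and serves as an estimator of $T_0^\mu$ \citep{PNW21}. For compactly supported measures, \citet{CCL24} proved that $\mu\mapsto T_\eps^\mu$ is Lipschitz, with a constant exponential in $1/\eps$. The right order was found by \citet{DNP25}, whose main theorem reads
\begin{equation}\label{eq:intro}
\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}\leq\bigl(1+2\sqrt{ab}\bigr)W_2(\mu,\nu)\,.
\end{equation}
Here $a$ and $b$ are the Lipschitz constants of the forward and backward entropic maps between $\rho$ and $\nu$, and no measure needs a density. If $\rho$ and $\nu$ live in a ball of radius $R$, then $a,b\leq R^2/\eps$.

Their proof begins by showing that conditional entropic couplings are \emph{tilt-stable}, which gives access to a transport inequality from the sampling literature. It then disintegrates a coupling of $\mu$ and $\nu$ to build an auxiliary kernel, and introduces three relative entropies. The transport inequality is applied to the forward maps and again to the backward maps, and the argument closes by bounding one entropy in terms of its own square root.

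\subsection*{Contributions}

We prove \eqref{eq:intro} without these intermediate estimates. The density of an entropic coupling remains normalized when \emph{one} of its arguments is displaced. We displace the first argument by twice a test vector field and, separately, the second by twice the displacement from $\nu$ to $\mu$. Inserting the two results into a tangent-line inequality for the exponential and integrating gives \eqref{eq:intro}, after Taylor's formula and Cauchy--Schwarz. No entropy is estimated, and the backward map of $\mu$ never appears. The proof is in Section~\ref{sec:proof}, and Remark~\ref{rmk:credit} says what it inherits from earlier work.

The method has two by-products, neither of which is needed for \eqref{eq:intro}. For bounded measures, it lowers the constant $1+2R^2/\eps$ to $1+R^2/\eps$, whose leading coefficient is optimal (Proposition~\ref{prop:bounded}). And since the scalar inequality holds for any convex function, it proves \eqref{eq:intro} for other penalties, such as the quadratic one (Theorem~\ref{thm:general}).

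\section{Background on optimal transport}

\subsection{Optimal transport}

We write $\cP_2$ for the probability measures on $\R^d$ with finite second moment and $\Gamma(\mu,\nu)$ for the couplings of $\mu$ and $\nu$. For $\mu,\nu\in\cP_2$, the minimum
\[
W_2^2(\mu,\nu)\defeq\min_{\tau\in\Gamma(\mu,\nu)}\int\|y-z\|^2\dd\tau(y,z)
\]
is attained. The variables $x$, $y$, $z$ go with $\rho$, $\mu$, $\nu$, in that order.

\subsection{Entropic optimal transport}\label{sec:eot}

Let $\rho,\nu\in\cP_2$ and $\eps>0$. We use the standard description of the solution to
\[
\min_{\pi\in\Gamma(\rho,\nu)}\int\tfrac12\|x-z\|^2\dd\pi+\eps\,\mathrm{KL}(\pi\|\rho\otimes\nu)\,,
\]
for which see \citet{Csi75} and \citet[Theorem 4.2]{Nut21}. There are potentials $\phi_\eps^\nu\in L^1(\rho)$ and $\psi_\eps^\nu\in L^1(\nu)$ such that the minimizer has density $e^{\ell^\nu/\eps}$ with respect to $\rho\otimes\nu$, where
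\begin{equation}\label{eq:ell}
\ell^\nu(x,z)\defeq\langle x,z\rangle-\phi_\eps^\nu(x)-\psi_\eps^\nu(z)\,,
\end{equation}
and no other coupling has a density of this form. The marginal constraints are
\begin{equation}\label{eq:norm}
\int e^{\ell^\nu(x,z)/\eps}\dd\nu(z)=1\,,\qquad\int e^{\ell^\nu(x,z)/\eps}\dd\rho(x)=1\,.
\end{equation}
As usual, the potentials are extended to $\R^d$ by solving these equations. Thus
\[
\phi_\eps^\nu(x)=\eps\log\int e^{(\langle x,z\rangle-\psi_\eps^\nu(z))/\eps}\dd\nu(z)\in\R\cup\{+\infty\}\,,
\]
and symmetrically for $\psi_\eps^\nu$. The identities \eqref{eq:norm} then hold at \emph{every} $x$, respectively $z$, where the potential is finite.

The forward and backward entropic Brenier maps are the conditional means
\[
T_\eps^\nu(x)\defeq\int z\,e^{\ell^\nu(x,z)/\eps}\dd\nu(z)\,,\qquad S_\eps^\nu(z)\defeq\int x\,e^{\ell^\nu(x,z)/\eps}\dd\rho(x)\,,
\]
so they belong to $L^2(\rho)$ and $L^2(\nu)$. When $\phi_\eps^\nu$ is finite on $\R^d$, differentiation under the integral shows that $\nabla\phi_\eps^\nu=T_\eps^\nu$ and that $\eps\nabla^2\phi_\eps^\nu(x)$ is the covariance matrix of $e^{\ell^\nu(x,\cdot)/\eps}\nu$. In this case we set
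\[
\Hm(\phi_\eps^\nu)\defeq\eps\sup_{x\in\R^d}\|\nabla^2\phi_\eps^\nu(x)\|_{\mathrm{op}}\,,
\]
and otherwise $\Hm(\phi_\eps^\nu)\defeq+\infty$. The same goes for $\psi_\eps^\nu$, with $\nabla\psi_\eps^\nu=S_\eps^\nu$. A superscript $\mu$ refers to the pair $(\rho,\mu)$.

\subsubsection*{Related work in entropic optimal transport}

\paragraph{Stability of couplings.} \citet{EN22} compare regularized problems by gluing an optimal coupling to couplings of the marginals, and \citet{BEZ25} develop this approach for general divergences. \citet{CCGT24} use gluing and semiconcavity of one potential to bound the relative entropy between two optimal couplings by $\mathrm{KL}(\mu\|\nu)$ plus a multiple of $W_2^2(\mu,\nu)$. For the quadratic penalty, \citet{GN26} prove local Lipschitz stability of potentials and couplings, when the source has a density bounded above and below on a convex compact set.

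\paragraph{Stability of maps.} The transport inequality used by \citet{DNP25} is Lemma 3.21 of \citet{BBD24}; see also \citet{CE22}. \citet{GT25} obtain bounds of the same order, along with bounds on Hessians, by stochastic calculus along Schr\"odinger bridges; their marginals have finite entropy with respect to Lebesgue measure. \citet{KW26} let both marginals vary and estimate a different quantity, the distance from an entropic map to a regular Brenier map. The only earlier proof of \eqref{eq:intro} in full generality that we know of is the original one.

\subsection{A tangent-line inequality}

\begin{lemma}\label{lem:tangent}
If $\Theta:\R\to\R$ is convex and differentiable, then for all $p,q,r,s\in\R$,
\begin{equation}\label{eq:tangent}
\Theta'(q)\,(p-q)+\Theta'(p)\Bigl(\frac{r+s}{2}-p\Bigr)\leq\frac{\Theta(r)+\Theta(s)}{2}-\Theta(q)\,.
\end{equation}
\end{lemma}
\begin{proof}
A convex function lies above its tangents. So the first term on the left is at most $\Theta(p)-\Theta(q)$, and the second is at most $\frac12(\Theta(r)+\Theta(s))-\Theta(p)$.
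\end{proof}

\section{Main results}

\begin{theorem}[{\citealp[Theorem 3.1]{DNP25}}]\label{thm:main}
For all $\rho,\mu,\nu\in\cP_2$ and $\eps>0$,
\[
\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}\leq\Bigl(1+\frac{2\bigl(\Hm(\phi_\eps^\nu)\Hm(\psi_\eps^\nu)\bigr)^{1/2}}{\eps}\Bigr)W_2(\mu,\nu)\,.
\]
\end{theorem}

As in the original statement, the bound is vacuous if either $\Hm$ is infinite. The three special cases singled out by its authors follow as in their paper.

\begin{corollary}[Bounded supports and smooth maps]\label{cor:cases}
Let $\rho,\mu,\nu\in\cP_2$. Then $\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}\leq C\,W_2(\mu,\nu)$, where
\begin{enumerate}
\item $C=1+2R^2/\eps$ if $\rho$ and $\nu$ are supported in $B(0;R)$;
\item $C=1+2\sqrt{\Lambda R^2/\eps}$ if $\rho$ is supported in $B(0;R)$ and $T_\eps^\nu$ is $\Lambda$-Lipschitz on $\R^d$;
\item $C=1+2\sqrt{\Lambda/\lambda}$ if $T_\eps^\nu$ is $\Lambda$-Lipschitz and $S_\eps^\nu$ is $1/\lambda$-Lipschitz on $\R^d$.
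\end{enumerate}
\end{corollary}
\begin{proof}
For either potential, $\Hm/\eps$ is the Lipschitz constant of its gradient. If $\nu$ is supported in $B(0;R)$, then $\phi_\eps^\nu(x')\leq\phi_\eps^\nu(x)+R\|x'-x\|$, so $\phi_\eps^\nu$ is finite everywhere, and the covariance formula gives $\Hm(\phi_\eps^\nu)\leq R^2$. Likewise, $\Hm(\psi_\eps^\nu)\leq R^2$ if $\rho$ is supported in $B(0;R)$.
\end{proof}

In the first case the factor $2$ can be removed. Appendix~\ref{app:bounded} contains the proof, which is a variant of the one below.

\begin{prop}[Optimal leading coefficient]\label{prop:bounded}
If $\rho$ and $\nu$ are supported in $B(0;R)$ and $\mu\in\cP_2$, then
\[
\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}\leq\Bigl(1+\frac{R^2}{\eps}\Bigr)W_2(\mu,\nu)\,.
\]
\end{prop}

\begin{remark}[Tightness]
For $d\geq2$, the example of \citet{DNP25} rules out any constant below $R^2/\eps$. Let $\nu_\theta$ be uniform on $\{\pm Re_\theta\}$, where $e_\theta=(\cos\theta,\sin\theta)$, and let $\rho=\nu_{\pi/2}$. The density $e^{\langle x,z\rangle/\eps}/\cosh(R^2\sin\theta/\eps)$ defines a coupling of $\rho$ and $\nu_\theta$, which is therefore optimal. Hence $T_\eps^{\nu_\theta}(\pm Re_{\pi/2})=\pm Re_\theta\tanh(R^2\sin\theta/\eps)$. Since $W_2(\nu_\theta,\nu_0)\leq R\theta$,
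\[
\frac{\|T_\eps^{\nu_\theta}-T_\eps^{\nu_0}\|_{L^2(\rho)}}{W_2(\nu_\theta,\nu_0)}\geq\frac{\tanh(R^2\sin\theta/\eps)}{\theta}\longrightarrow\frac{R^2}{\eps}\qquad\text{as }\theta\downarrow0\,.
\]
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $(\phi,\psi)=(\phi_\eps^\nu,\psi_\eps^\nu)$ and $W=W_2(\mu,\nu)$. We may assume that $a=\Hm(\phi)/\eps$ and $b=\Hm(\psi)/\eps$ are finite. Let $\tau\in\Gamma(\mu,\nu)$ be optimal, put $v=y-z$, and let $u=u(x)$ be a vector field in $L^2(\rho)$. In \eqref{eq:tangent}, take $\Theta(t)=\eps e^{t/\eps}$ and
\begin{equation}\label{eq:choice}
p=\ell^\mu(x,y)\,,\quad q=\ell^\nu(x,z)\,,\quad r=\ell^\nu(x+2u,z)\,,\quad s=\ell^\nu(x,z+2v)\,,
\end{equation}
and integrate against $\dd\rho(x)\dd\tau(y,z)$.

The right side integrates to zero, because $e^{q/\eps}$, $e^{r/\eps}$ and $e^{s/\eps}$ each have integral one by \eqref{eq:norm}. (For $r$ integrate first in $(y,z)$; for $q$ and $s$ integrate first in $x$.)

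On the left side we meet the measures
\[
\dd P\defeq\Theta'(p)\dd\rho\dd\tau\,,\qquad\dd Q\defeq\Theta'(q)\dd\rho\dd\tau\,.
\]
By \eqref{eq:norm} for $\mu$ and for $\nu$, both have $x$-marginal $\rho$ and $(y,z)$-marginal $\tau$. With $g\defeq\phi(x)-\phi_\eps^\mu(x)+\psi(z)-\psi_\eps^\mu(y)$, the two integrands are
\begin{align*}
p-q&=\langle x,v\rangle+g\,,\\
\frac{r+s}{2}-p&=\langle u,z\rangle-g-\frac{\phi(x+2u)-\phi(x)}{2}-\frac{\psi(z+2v)-\psi(z)}{2}\,.
\end{align*}
All terms are integrable under $P$ and $Q$: the potentials are in $L^1$, the vectors $x,z,u,v$ are in $L^2$, and $\phi,\psi$ grow at most quadratically. Since $g$ is a function of $x$ plus a function of $(y,z)$, its integrals under $P$ and $Q$ agree, and they cancel. What remains is
\begin{multline}\label{eq:key}
\int\langle u,z\rangle\dd P+\int\langle x,v\rangle\dd Q\\
\leq\int\frac{\phi(x+2u)-\phi(x)}{2}\dd\rho+\int\frac{\psi(z+2v)-\psi(z)}{2}\dd\tau\,.
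\end{multline}
As $z=y-v$, the definition of the maps shows that the left side of \eqref{eq:key} equals
\[
\int\langle u,T_\eps^\mu\rangle\dd\rho-\int\langle u,v\rangle\dd P+\int\langle S_\eps^\nu(z),v\rangle\dd\tau\,.
\]
By Taylor's formula, the right side is at most
\[
\int\langle u,T_\eps^\nu\rangle\dd\rho+a\|u\|_{L^2(\rho)}^2+\int\langle S_\eps^\nu(z),v\rangle\dd\tau+bW^2\,.
\]
The terms containing $S_\eps^\nu$ cancel, and Cauchy--Schwarz for $\int\langle u,v\rangle\dd P$ gives
\[
\int\langle u,T_\eps^\mu-T_\eps^\nu\rangle\dd\rho\leq W\|u\|_{L^2(\rho)}+a\|u\|_{L^2(\rho)}^2+bW^2\,.
\]
Taking the supremum over $\|u\|_{L^2(\rho)}=t$ yields $\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}\leq W+at+bW^2/t$. The infimum of this bound over $t>0$ is $(1+2\sqrt{ab})\,W$.\qed

\begin{remark}[Relation to earlier arguments]\label{rmk:credit}
Working on $\rho\otimes\tau$ and cancelling the potentials between $P$ and $Q$ are both taken from \citet{DNP25}; the gluing goes back to \citet{EN22}. The normalization \eqref{eq:norm} at displaced points is also what underlies tilt stability in the original proof. Trading an entropy inequality for an exponential moment is in the spirit of \citet{BG99}, and extracting a gradient bound from convexity and a quadratic upper bound is a classical device \citep[see][Theorem 2.1.5]{Nes04}.

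The new step is the choice \eqref{eq:choice}. Each of $r$ and $s$ moves only one argument, so each stays normalized. Doubling the displacements makes the bilinear part of their average exactly $\langle x,y\rangle+\langle u,z\rangle$, and subtracting $p$ removes $\langle x,y\rangle$. Thus the term $\int\langle x,v\rangle\dd P$ never arises. That term involves $S_\eps^\mu$, and it is the reason the original proof needs a stability estimate for the backward maps and a self-bounding step.
\end{remark}

\section{Application: Stability for other convex regularizers}

Let $\Theta:\R\to\R$ be convex, nondecreasing and $C^1$, and let $\rho,\nu$ have compact support. We call continuous functions $\phi,\psi:\R^d\to\R$ \emph{$\Theta$-potentials} for $(\rho,\nu)$ if $\ell^\nu(x,z)\defeq\langle x,z\rangle-\phi(x)-\psi(z)$ satisfies
\begin{equation}\label{eq:normgen}
\int\Theta'(\ell^\nu(x,z))\dd\nu(z)=1\,,\qquad\int\Theta'(\ell^\nu(x,z))\dd\rho(x)=1
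\end{equation}
for all $x\in\R^d$ and all $z\in\R^d$, respectively. These are the optimality conditions for optimal transport with the penalty $\int\Theta^*(\gamma)\dd(\rho\otimes\nu)$, where $\gamma$ is the density of the coupling and $\Theta^*$ is the convex conjugate. The quadratic penalty corresponds to $\Theta(t)=t_+^2/(2\eps)$. Its potentials exist on the supports \citep[see][Proposition 2.2]{GN26} and extend to $\R^d$ by solving \eqref{eq:normgen} pointwise. The associated maps are
\[
T_\Theta^\nu(x)\defeq\int z\,\Theta'(\ell^\nu(x,z))\dd\nu(z)\,,\qquad S_\Theta^\nu(z)\defeq\int x\,\Theta'(\ell^\nu(x,z))\dd\rho(x)\,.
\]
In general the conditional laws are no longer exponential tilts of one another, but Lemma~\ref{lem:tangent} still applies.

\begin{theorem}[Stability for convex regularizers]\label{thm:general}
Let $\rho,\mu,\nu$ have compact support, and suppose that $(\rho,\mu)$ and $(\rho,\nu)$ admit $\Theta$-potentials. If $T_\Theta^\nu$ is $a$-Lipschitz and $S_\Theta^\nu$ is $b$-Lipschitz on $\R^d$, then
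\[
\|T_\Theta^\mu-T_\Theta^\nu\|_{L^2(\rho)}\leq\bigl(1+2\sqrt{ab}\bigr)W_2(\mu,\nu)\,.
\]
\end{theorem}
\begin{proof}
Let $\phi,\psi$ be the potentials for $(\rho,\nu)$, and set
\[
\bar\phi(x)\defeq\phi(x)+\int\Theta(\ell^\nu(x,z))\dd\nu(z)\,,\qquad\bar\psi(z)\defeq\psi(z)+\int\Theta(\ell^\nu(x,z))\dd\rho(x)\,.
\]
Convexity of $\Theta$ and \eqref{eq:normgen} give
\begin{align*}
\bar\phi(x')-\bar\phi(x)&\geq\phi(x')-\phi(x)+\int\Theta'(\ell^\nu(x,z))\bigl(\ell^\nu(x',z)-\ell^\nu(x,z)\bigr)\dd\nu(z)\\
&=\langle T_\Theta^\nu(x),x'-x\rangle\,.
\end{align*}
Exchanging $x$ and $x'$ and using the continuity of $T_\Theta^\nu$, we find $\nabla\bar\phi=T_\Theta^\nu$. Likewise $\nabla\bar\psi=S_\Theta^\nu$.

Now follow Section~\ref{sec:proof} with this $\Theta$ and a bounded $u$, so that all integrands are bounded. The right side of \eqref{eq:tangent} is $\frac12(\Theta(r)-\Theta(q))+\frac12(\Theta(s)-\Theta(q))$. Its integral need not vanish, but adding it to the right side of \eqref{eq:key} exactly replaces $\phi,\psi$ by $\bar\phi,\bar\psi$. These have Lipschitz gradients $T_\Theta^\nu$ and $S_\Theta^\nu$, so the remaining steps are unchanged. The final supremum is attained at a multiple of $T_\Theta^\mu-T_\Theta^\nu$, which is bounded.
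\end{proof}

\section{Conclusion}

The stability bound for entropic Brenier maps follows from the marginal equations and the convexity of the exponential, which explains why it persists for other regularizers. For bounded measures, the best entropic Lipschitz constant in dimension $d\geq2$ lies between $R^2/\eps$ and $1+R^2/\eps$. We do not know whether the factor $2$ can also be removed from Theorem~\ref{thm:main}.

\appendix

\section{Proof of Proposition~\ref{prop:bounded}}\label{app:bounded}

Keep $\phi,\tau,u,v,p,q,g,P,Q,W$ and $\Theta(t)=\eps e^{t/\eps}$ from Section~\ref{sec:proof}. By the proof of Corollary~\ref{cor:cases}, both $\phi$ and $\psi_\eps^\mu$ are finite everywhere, with Hessians bounded by $R^2/\eps$. For $\psi_\eps^\mu$ this uses only the support of $\rho$. This time take $r=\ell^\nu(x+u,z)$ and $s=\ell^\mu(x,z)$. By convexity,
\[
\Theta'(p)(r-p)+\Theta'(q)(s-q)\leq\Theta(r)-\Theta(p)+\Theta(s)-\Theta(q)\,.
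\]
The right side integrates to zero against $\rho\otimes\tau$ by \eqref{eq:norm}. On the left,
\begin{align*}
r-p&=\langle u,z\rangle-\langle x,v\rangle-g-\bigl(\phi(x+u)-\phi(x)\bigr)\,,\\
s-q&=g-\bigl(\psi_\eps^\mu(z)-\psi_\eps^\mu(y)\bigr)\,.
\end{align*}
As before, all terms are integrable and $g$ cancels. Taylor's formula at $x$ and at $y$ then gives
\begin{align*}
\int\bigl(\langle u,z\rangle-\langle x,v\rangle\bigr)\dd P
&\leq\int\bigl(\phi(x+u)-\phi(x)\bigr)\dd\rho+\int\bigl(\psi_\eps^\mu(z)-\psi_\eps^\mu(y)\bigr)\dd\tau\\
&\leq\int\langle u,T_\eps^\nu\rangle\dd\rho-\int\langle S_\eps^\mu(y),v\rangle\dd\tau+\frac{R^2}{2\eps}\bigl(\|u\|_{L^2(\rho)}^2+W^2\bigr)\,.
\end{align*}
The terms $\int\langle x,v\rangle\dd P$ and $\int\langle S_\eps^\mu(y),v\rangle\dd\tau$ are equal and cancel. Moreover, $\int\langle u,z\rangle\dd P\geq\int\langle u,T_\eps^\mu\rangle\dd\rho-W\|u\|_{L^2(\rho)}$. The supremum over $\|u\|_{L^2(\rho)}=t$ yields
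\[
\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}\leq W+\frac{R^2}{2\eps}\Bigl(t+\frac{W^2}{t}\Bigr)\,,
\]
and the infimum over $t>0$ is $(1+R^2/\eps)W$.\qed

\begin{thebibliography}{99}

\bibitem[Bauerschmidt et~al.(2024)]{BBD24}
R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier. Stochastic dynamics and the Polchinski equation: an introduction. \emph{Probability Surveys}, 21, 2024.

\bibitem[Bayraktar et~al.(2025)]{BEZ25}
E.~Bayraktar, S.~Eckstein, and X.~Zhang. Stability and sample complexity of divergence regularized optimal transport. \emph{Bernoulli}, 31, 2025.

\bibitem[Bobkov and G\"otze(1999)]{BG99}
S.~G. Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{Journal of Functional Analysis}, 163, 1999.

\bibitem[Brenier(1991)]{Bre91}
Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Communications on Pure and Applied Mathematics}, 44, 1991.

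\bibitem[Carlier et~al.(2024)]{CCL24}
G.~Carlier, L.~Chizat, and M.~Laborde. Displacement smoothness of entropic optimal transport. \emph{ESAIM: Control, Optimisation and Calculus of Variations}, 30, 2024.

\bibitem[Chen and Eldan(2022)]{CE22}
Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{IEEE Symposium on Foundations of Computer Science}, 2022.

\bibitem[Chiarini et~al.(2024)]{CCGT24}
A.~Chiarini, G.~Conforti, G.~Greco, and L.~Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235, 2024.

\bibitem[Csisz\'ar(1975)]{Csi75}
I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability}, 3, 1975.

\bibitem[Cuturi(2013)]{Cut13}
M.~Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. In \emph{Advances in Neural Information Processing Systems}, 2013.

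\bibitem[Divol et~al.(2025)]{DNP25}
V.~Divol, J.~Niles-Weed, and A.-A. Pooladian. Tight stability bounds for entropic Brenier maps. \emph{International Mathematics Research Notices}, 2025(7):rnaf078, 2025. arXiv:2404.02855.

\bibitem[Eckstein and Nutz(2022)]{EN22}
S.~Eckstein and M.~Nutz. Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm. \emph{SIAM Journal on Mathematical Analysis}, 54, 2022.

\bibitem[Gigli(2011)]{Gig11}
N.~Gigli. On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proceedings of the Edinburgh Mathematical Society}, 54, 2011.

\bibitem[Gonz\'alez-Sanz and Nutz(2026)]{GN26}
A.~Gonz\'alez-Sanz and M.~Nutz. Stability of quadratically regularized optimal transport. arXiv:2605.27883, 2026.

\bibitem[Greco and Tamanini(2025)]{GT25}
G.~Greco and L.~Tamanini. Hessian stability and convergence rates for entropic and Sinkhorn potentials via semiconcavity. arXiv:2504.11133, 2025.

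\bibitem[Kato and Wang(2026)]{KW26}
K.~Kato and B.~Wang. Stability of entropic maps with statistical applications. arXiv:2612.46993, 2026.

\bibitem[Letrouit and Manole(2026)]{LM26}
C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659, 2026.

\bibitem[Manole et~al.(2024)]{MBNW24}
T.~Manole, S.~Balakrishnan, J.~Niles-Weed, and L.~Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Annals of Statistics}, 52, 2024.

\bibitem[Nesterov(2004)]{Nes04}
Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem[Nutz(2021)]{Nut21}
M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem[OpenAI(2026)]{Ope26}
OpenAI. Sharp one-third stability of Brenier maps. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Pooladian and Niles-Weed(2021)]{PNW21}
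A.-A. Pooladian and J.~Niles-Weed. Entropic estimation of optimal transport maps. arXiv:2109.12004, 2021.

\end{thebibliography}

\end{document}
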